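\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\CONGEST}{$\mathsf{CONGEST}$\xspace}
\newcommand{\LOCAL}{$\mathsf{LOCAL}$\xspace}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\score}{\operatorname{score}}

\title{Simpler CONGEST Approximation Algorithms for\\ Maximum Weight Independent Set in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum weight independent set is a basic test case for distributed approximation. Faour and Kuhn showed that in trees, the deterministic \CONGEST complexity of a $(1-\eps)$-approximation is $\Theta(\log^*(n)/\eps)$ for $\log(n)/n<\eps\le1/8$. Their algorithm repeatedly contracts, merges, and splits clusters. Their lower bound passes through two reductions from a lower bound for cycles.

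We give a simpler proof of the whole theorem. Our algorithm works on the input tree throughout and finds its clusters in three steps, each executed once. Every node picks a parent by a bottleneck-path rule, Cole--Vishkin reduction applied to sliding-window maxima marks a sparse set of edges, and every marked edge deletes a light level below it. The lower bound is a direct count whose only outside ingredient is Ramsey's theorem.

We also shorten the proof of their guarantee $(1-\eps)\frac{w(V)}{2\beta+1}$ for graphs of arboricity $\beta$. The shorter proof lowers the round complexity by a factor of $\log(\beta)/\eps$.
\end{abstract}

\section{Introduction and Related Work}

Let $G=(V,E)$ be a graph with node weights $w:V\to\mathbb{Z}_{\ge0}$. In the \emph{maximum weight independent set (MWIS)} problem, one looks for a set of pairwise non-adjacent nodes whose total weight is as large as possible. We write $\OPT$ for this largest weight. This paper is about short proofs of distributed approximation bounds for MWIS, above all in trees.

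We use the usual synchronous models, in which $G$ is the network and its $n$ nodes have distinct $O(\log n)$-bit IDs. In one round, a node can send one message over each incident edge. Messages are unbounded in \LOCAL and have $O(\log n)$ bits in \CONGEST. As in~\cite{FK25}, weights are integers of size $n^{O(1)}$, and the nodes know $\eps$, a polynomial upper bound on $n$, and, where relevant, the arboricity. All our algorithms are deterministic.

\subsection{Distributed MWIS in Sparse Graphs}

Czygrinow, Ha\'n\'ckowiak, and Wawrzyniak~\cite{CHW08} gave a \LOCAL $(1-\eps)$-approximation for planar graphs that takes $\eps^{-O(1)}\log^*n$ rounds. It deletes a light set of edges so that the remaining components, the \emph{clusters}, have small diameter, and it solves each cluster exactly. The same paper and, independently, Lenzen and Wattenhofer~\cite{LW08} showed that a constant approximation on cycles needs $\Omega(\log^*n)$ rounds. For unweighted minor-free graphs, Chang~\cite{Cha23} obtained $O(\log^*(n)/\eps)+\eps^{-O(1)}$ \CONGEST rounds, and he credits a lower bound of $\Omega(\log^*(n)/\eps)$ to~\cite{LW08}. Faour and Kuhn~\cite{FK25} proved the tight bound for weighted trees.

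For graphs of arboricity $\beta$, Kawarabayashi, Khoury, Schild, and Schwartzman~\cite{KKSS20} obtained a $(1-\eps)/(8\beta)$-approximation. Gil~\cite{Gil23} reached the factor $1/\lfloor(2+\eps)\beta\rfloor$ in $O(\beta\log n)$ rounds for constant $\eps$. In~\cite{FK25}, an independent set of weight $(1-\eps)w(V)/(2\beta+1)$ is computed in $O(\log^3\beta\cdot\log(1/\eps)\cdot\log n/\eps^2)$ rounds.

\subsection{Our Contributions}

\subsubsection{Trees}

Our main contribution is a simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{FK25}}]\label{thm:main}
For every $0<\eps\le1/2$, a $(1-\eps)$-approximation of MWIS in unrooted trees can be computed deterministically in $O(\log^*(n)/\eps)$ \CONGEST rounds. If $\log(n)/n<\eps\le1/8$, every deterministic algorithm for this task needs $\Omega(\log^*(n)/\eps)$ rounds, even in \LOCAL and even on unweighted oriented paths.
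\end{theorem}

The difficulty in the upper bound is to find clusters of diameter $O(k)$, for $k=\Theta(1/\eps)$, while deleting only an $O(1/k)$-fraction of the edge weight. In~\cite{FK25}, this takes $\Theta(\log k)$ phases. Each phase runs the merging procedure of~\cite{CHW08} five times and then splits the clusters that have grown too large. Each merge contracts the clusters, selects heavy edges between them, simulates a $3$-coloring algorithm on the contracted forest, and prunes that forest by a case distinction on the colors.

We need no contraction, no intermediate clusterings, and no simulation. We first show that the tree can be \emph{rooted} in $O(k)$ rounds at the cost of a $1/k$-fraction of its weight: every node points along the $k$-edge path whose lightest edge is heaviest. In the resulting forest, we mark edges so that any $k$ consecutive edges on a path from a root contain between $1$ and $16$ marks. Every marked edge then deletes the lightest of its $k$ levels. Each step consists of passing maxima, sums, or counters between neighbors.

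For the lower bound, \cite{FK25} starts from the cycle bound of~\cite{CHW08}, transfers it to paths, and then simulates the algorithm on a subdivided path and repairs the output. We replace all three stages by one count. Ramsey's theorem, applied to blocks of an odd number $\Theta(1/\eps)$ of IDs, makes consecutive blocks start with the same output. By parity, each such block wastes half a node.

\paragraph{Origin of the Ideas.}
To our knowledge, the rooting rule and the marking procedure are new, but both extend known ones. For $k=1$, they are the heaviest-edge rule of~\cite{CHW08} and the color reduction of Cole and Vishkin~\cite{CV86}. Sparse sets similar to our marks are classically built by repeated merging~\cite{KP98}. Window extrema are familiar from winnowing~\cite{SWA03}, and Schneider and Wattenhofer~\cite{SW08} combine Cole--Vishkin reduction with neighborhood minima. The fact we use about the top differing bits of a monotone sequence is the one behind the stepping-up lemma~\cite{EHR65}. Deleting a lightest level is Baker's technique~\cite{Bak94} and also appears in~\cite{FK25}. The reduction from MWIS to clustering and the repeated extraction of Ramsey sets are from~\cite{CHW08}, and segments of odd length are used in the lower bound of~\cite{FK25}.

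\subsubsection{Graphs of Bounded Arboricity}

Independently of Theorem~\ref{thm:main}, we also simplify and strengthen \cite[Theorem 1.3]{FK25}.

\begin{theorem}\label{thm:arb}
For every $0<\eps\le1/2$ and every graph of arboricity $\beta\ge1$, an independent set of weight at least $(1-\eps)\frac{w(V)}{2\beta+1}$ can be computed deterministically in $O(\log^2\beta\cdot\log(1/\eps)\cdot\log n/\eps)$ \CONGEST rounds.
\end{theorem}

The proof in~\cite{FK25} first develops a $(1-\eps)$-approximation of the weighted Caro--Wei bound $\sum_v w(v)/(\deg(v)+1)$. We show that a constant approximation, repeated $O(\log(1/\eps))$ times, is enough, and this takes one call to the rounding lemma of~\cite{FGG23}. We keep the idea of~\cite{FK25} to scale weights by the degree plus one. We do not reprove their Caro--Wei theorem or their $w(V)/(4\beta)$ bound.

\subsection{Preliminaries and Notation}

For a set $S$ of nodes or edges, $w(S)$ is its total weight. The length $|P|$ of a path $P$ is its number of edges. A forest is \emph{rooted} if each component has a root and every other node knows its parent. A path in a rooted forest is \emph{downward} if each step goes from a parent to a child. The \emph{height} is the largest length of a downward path. Computations for an edge of a rooted forest are done by its lower endpoint. Logarithms are binary, and in round bounds they count as at least $1$.

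\subsection{Organization of the Paper}

Section~\ref{sec:trees} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:arb} contains that of Theorem~\ref{thm:arb}.

\section{Tight Bounds in Trees}\label{sec:trees}

We construct the clustering, derive the MWIS algorithm from it, and then prove the lower bound.

\subsection{Constructing the Clusters}

Fix an integer $k\ge1$ and a tree $T=(V,E)$ with \emph{edge} weights $w$. We may assume that $n\ge2$. The first step provides the roots.

\begin{lemma}\label{lem:root}
In $O(k)$ \CONGEST rounds, one can compute a set $C\subseteq E$ with $w(C)\le w(E)/k$ and root the forest $T-C$.
\end{lemma}

\begin{proof}
Order the edges by weight, breaking ties by the IDs of their endpoints. ``Lighter'' and ``heavier'' refer to this strict order. The \emph{score} of a nonempty path is the pair consisting of its length and its lightest edge. Scores are compared lexicographically, so edge-disjoint paths have different scores.

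For each node $u$, let $P_u$ be a path of maximum score among the paths of length at most $k$ that start at $u$. Node $u$ \emph{points} along the first edge of $P_u$. Let $C$ be the set of edges along which neither endpoint points. Where two nodes point at each other, the one with the smaller ID drops its pointer. Every edge of $T-C$ now carries exactly one pointer and every node has at most one, so the pointers root $T-C$.

To compute the pointers, in round $j=1,\dots,k$ each node $v$ tells each neighbor $u$ the best score of a path of length at most $j$ that begins with $u,v$. Prepending an edge to two paths never reverses the order of their scores. Hence $v$ can compute this message from those that its other neighbors sent in round $j-1$.

To bound $w(C)$, we first show that
\begin{equation}\label{eq:heavy}
\text{if $e=\{u,v\}\in C$, then $P_u$ and $P_v$ each consist of $k$ edges heavier than $e$.}
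\end{equation}
The two paths lie on opposite sides of $e$. Say that $P_u$ has the smaller score. Let $Q$ be $e$ followed by $P_v$, truncated to length $k$ if it is longer. Then $Q$ starts at $u$ and shares no edge with $P_u$, so
\[
\score(Q)<\score(P_u)<\score(P_v).
\]
In particular $\min\{k,|P_v|+1\}=|Q|\le|P_u|\le|P_v|$, which forces all three lengths to equal $k$. The lightest edge of $Q$ is therefore lighter than every edge of $P_u$ and $P_v$. As it cannot belong to $P_v$, it is $e$. This proves~\eqref{eq:heavy}.

Now assume $C\ne\emptyset$ and let $K$ be a component of $T-C$. Let $f$ be the heaviest edge of $C$ that touches $K$, and let $u$ be its endpoint in $K$. The path $P_u$ stays inside $K$, since by~\eqref{eq:heavy} it could only leave through an edge of $C$ heavier than $f$. So $K$ contains $k$ edges heavier than $f$, and every edge of $C$ touching $K$ has weight at most $w(E(K))/k$. Fix any node of $T$, and charge each $e\in C$ to the component containing the endpoint of $e$ farther from that node. No component is charged twice, so $w(C)\le w(E)/k$.
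\end{proof}

In a rooted forest, we would like to cut at depths that are congruent modulo $k$. Depths cannot be computed locally, but the following marks are an adequate substitute.

\begin{lemma}\label{lem:mark}
In $O(k\log^*n)$ \CONGEST rounds, one can mark edges of a rooted forest so that every downward path of length $k$ has at least one mark, and every downward path of length at most $k$ has at most $16$ marks.
\end{lemma}

\begin{proof}
Call a labeling of the edges by nonnegative integers \emph{good} if it has two properties.
\begin{enumerate}
\item[(a)] Every downward path of length $k$ contains a positive label.
\item[(b)] If a downward path of length between $2$ and $k+1$ begins and ends with the same positive label, then it contains a larger label.
\end{enumerate}
Initially, the label of an edge is one plus the ID of its lower endpoint. These labels are positive and distinct, so the labeling is good.

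We shrink the labels by the following \emph{reduction step}. The \emph{window} $W(v)$ consists of the last $k$ edges on the path from the root to $v$, or all of them if there are fewer. Let $m(v)$ be the largest label in $W(v)$, where an empty maximum is $0$. The values $m(v)$ are found by passing maxima downward for $k$ rounds. An edge from a parent $u$ to a child $v$ is a \emph{rise} if $m(v)>m(u)$ and a \emph{fall} if $m(v)<m(u)$. In both cases, let $i\ge0$ be the most significant bit position in which $m(u)$ and $m(v)$ differ. The new label is $2i+2$ for a rise, $2i+1$ for a fall, and $0$ for all other edges.

The analysis rests on one property of window maxima:
\begin{equation}\label{eq:valley}
\text{on a downward path of length at most $k$, no rise comes before a fall.}
\end{equation}
Indeed, let the path be $v_0,v_1,\dots$. Then $m(v_j)=\max\{a_j,b_j\}$, where $a_j$ is the largest label in the part of $W(v_j)$ above $v_0$, and $b_j$ is the largest label between $v_0$ and $v_j$. The $a_j$ are nonincreasing and the $b_j$ are nondecreasing. A rise into $v_j$ implies $b_j>a_j$. From there on $m$ agrees with $b$ and cannot fall.

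We check that the reduction step turns a good labeling into a good one.

\emph{Property (a).} Suppose that $m$ has the same value $\mu$ at all nodes of a downward path $v_0,\dots,v_k$. The edges of this path form $W(v_k)$. Hence $\mu>0$ by~(a), and some edge $e=\{v_{j-1},v_j\}$ has old label $\mu$. Since $m(v_{j-1})=\mu$, the window $W(v_{j-1})$ contains an edge $e'$ with old label $\mu$ and no edge with a larger one. The path from $e'$ to $e$ contradicts~(b) for the old labels.

\emph{Property (b).} Suppose that a downward path of length between $2$ and $k+1$ begins and ends with the same positive new label, arising from bit $i$. If both end edges are rises, apply~\eqref{eq:valley} to the path without its last edge. If both are falls, apply it to the path without its first edge. In either case, $m$ is monotone along the whole path. Bit $i$ of $m$ changes twice in the same direction, which is impossible in a monotone sequence whose higher bits stay fixed. So some edge changes a higher bit and receives a larger new label.

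A reduction step turns labels smaller than $2^s$ into labels of value at most $2s$. After $O(\log^*n)$ steps, all labels are therefore at most $8$. Perform one more step and mark its rises and falls. By~(a), every downward path of length $k$ has a mark. In this last step $m$ takes values in $\{0,\dots,8\}$. So by~\eqref{eq:valley}, a downward path of length at most $k$ has at most $8$ falls, followed by at most $8$ rises.
\end{proof}

An averaging argument now gives the clustering. With $k=\lceil17/\delta\rceil$, the next theorem recovers the clustering theorem of~\cite{FK25}: diameter $O(1/\delta)$ and deleted weight at most $\delta\,w(E)$.

\begin{theorem}\label{thm:cluster}
In $O(k\log^*n)$ \CONGEST rounds, one can compute a set $X\subseteq E$ with $w(X)\le17\,w(E)/k$ and root $T-X$ so that its height is less than $2k$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:root}, and then apply Lemma~\ref{lem:mark} to $T-C$. For an edge $f$ of this forest and $1\le j\le k$, let the \emph{level} $E_j(f)$ consist of the last edges of the downward paths of length $j$ that begin with $f$. Every marked edge deletes the lightest of its $k$ levels, taking the smallest $j$ in case of a tie. Let $X$ consist of $C$ and all deleted levels. The forest $T-X$ inherits its parent pointers from $T-C$.

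A downward path of length $2k$ in $T-C$ has a marked edge $f$ among its first $k$ edges. It meets all $k$ levels of $f$ and thus contains a deleted edge. This bounds the height. An edge with lower endpoint $v$ lies in at most one level of $f$, and only if $f\in W(v)$. As $W(v)$ has at most $16$ marks,
\[
w(X)\le w(C)+\sum_{f\text{ marked}}\frac1k\sum_{j=1}^k w(E_j(f))\le\frac{w(E)}k+\frac{16\,w(E)}k .
\]

All level weights are computed in $k$ rounds, because $w(E_{j+1}(f))$ is the sum of $w(E_j(g))$ over the edges $g$ directly below $f$. Each marked edge then sends its chosen index downward as a countdown. The index is at most $n$, since level $n$ is empty. All countdowns start together and advance one edge per round, so no two use the same edge in the same round.
\end{proof}

\subsection{The MWIS Algorithm}

What remains of the upper bound is the standard reduction of~\cite{CHW08}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
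Give each edge the smaller of the weights of its endpoints. In a tree, the edges can be assigned to distinct endpoints, and the nodes split into two independent sets. Hence $w(E)\le w(V)\le2\,\OPT$. Apply Theorem~\ref{thm:cluster} with $k=\lceil34/\eps\rceil$, so that $w(X)\le\eps\,\OPT$.

Next, compute an optimal independent set $J$ of $T-X$. The optimal weights in the subtree of $v$, with and without $v$, satisfy
\[
\mathrm{in}(v)=w(v)+\sum_{u\text{ child of }v}\mathrm{out}(u),
\qquad
\mathrm{out}(v)=\sum_{u\text{ child of }v}\max\{\mathrm{in}(u),\mathrm{out}(u)\}.
\]
These $O(\log n)$-bit values are computed from the leaves upward. Then, from the roots downward, $v$ joins $J$ if $\mathrm{in}(v)\ge\mathrm{out}(v)$ and $v$ has no parent in $J$. Both passes take $O(k)$ rounds.

Deleting edges cannot lower the optimum, so $w(J)\ge\OPT$. For every edge of $X$ with both endpoints in $J$, discard the lighter endpoint, breaking ties by ID. The remaining set is independent in $T$ and has weight at least $w(J)-w(X)\ge(1-\eps)\OPT$.
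\end{proof}

\subsection{The Lower Bound}

We use Ramsey's theorem with the tower-type bound of Erd\H{o}s and Rado.

\begin{theorem}[\cite{ER52}]\label{thm:ramsey}
For every $s\ge1$ there is an integer $R$ with $\log^*R=O(s)$ that has the following property. If the $s$-subsets of an $R$-element set are colored with two colors, then there are $4s$ elements all of whose $s$-subsets have the same color.
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Consider a $t$-round algorithm that computes a $(1-\eps)$-approximation on oriented $n$-node paths with IDs $1,\dots,n$. It may know $n$ and $\eps$. Let $L$ be the largest odd integer with $L\le1/(4\eps)$, so that $L>1/(12\eps)$. Put
\[
N=\lfloor n/L\rfloor,\qquad r=\lfloor t/L\rfloor+1,\qquad s=2r+1,
\]
and take $R$ from Theorem~\ref{thm:ramsey}. For $1\le i\le N$, \emph{block} $i$ is the oriented path with IDs $(i-1)L+1,\dots,iL$ in this order.

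Suppose that $s$ blocks appear consecutively in the input, in increasing order. Since $rL>t$, these blocks determine the output of the first node of the middle block. Color the set of $s$ blocks by this output. As long as at least $R$ blocks are unused, Theorem~\ref{thm:ramsey} yields a \emph{group} of $4s$ unused blocks whose $s$-subsets all have the same color. Build the input path by listing these groups one after another, each in increasing order. Append the fewer than $R$ unused blocks, and then the remaining $n-NL$ IDs. Let $I$ be the output on this path.

Every block contains at most $(L+1)/2$ nodes of $I$. Call a block \emph{deficient} if its first node has the same output as the first node of the next block. If neither of these two nodes is in $I$, the block misses its first node. If both are, it misses its last node. As $L-1$ is even, a deficient block contains at most $(L-1)/2$ nodes of $I$.

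Within a group, all blocks except the first $r$ and the last $r$ start with the same output. These are $3s+1$ consecutive blocks, so at least $3s$ of the $4s$ blocks are deficient. Therefore
\[
(1-\eps)\frac n2\le|I|\le N\cdot\frac{L+1}2+\frac{n-NL+1}2-\frac34(N-R)
=\frac n2-\frac N4+\frac{3R+2}4 .
\]
Thus $N\le2\eps n+3R+2$. On the other hand, $N>4\eps n-1$. Together these give $2\eps n<3R+3\le6R$, and so $\log n<\eps n<3R$. It follows that $\log^*n\le\log^*R+O(1)=O(r)$. For all sufficiently large $n$, we conclude that $t\ge(r-1)L=\Omega(\log^*(n)/\eps)$, with an absolute implied constant.
\end{proof}

\section{Approximating MWIS in Graphs of Bounded Arboricity}\label{sec:arb}

We turn to Theorem~\ref{thm:arb}. As in~\cite{FK25}, the underlying tool is local rounding.

\subsection{One Rounding Step}

The next statement is the rounding lemma of Faour, Ghaffari, Grunau, Kuhn, and Rozho\v{n}, for two labels and with both of its accuracy parameters set to $1/2$. Node utilities are included as in Lemma~2.4 of their paper.

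\begin{lemma}[{\cite[Lemma 2.5]{FGG23}}]\label{lem:rounding}
Let $H$ be a graph with a proper $\zeta$-coloring, where $\zeta\le n^{O(1)}$, and let $0<\lambda\le1/2$. Let $a_v\ge0$, $b_e\ge0$, and $x_v\in[\lambda,1/2]$ be locally known $O(\log n)$-bit numbers on its nodes and edges. Write
\[
\mathbf u(x)=\sum_v a_vx_v,\qquad \mathbf c(x)=\sum_{e=\{u,v\}}b_ex_ux_v .
\]
If $\mathbf c(x)\le\mathbf u(x)/2$, then a $0/1$-vector $y$ with $\mathbf u(y)-\mathbf c(y)\ge(\mathbf u(x)-\mathbf c(x))/2$ can be computed deterministically in $O(\log^2(1/\lambda)+\log(1/\lambda)\log^*\zeta)$ \CONGEST rounds.
\end{lemma}

We apply it to the marking probabilities of Luby's algorithm~\cite{Lub86}.

\begin{lemma}\label{lem:step}
Let $H$ have maximum degree at most $A$, a proper $O(A^2)$-coloring, and $O(\log n)$-bit integer node weights $z$, which may be negative. Put $d(v)=\deg_H(v)+1$. In $O(\log^2A)$ \CONGEST rounds, one can compute an independent set $J$ of nodes of positive weight with $\sum_{v\in J}d(v)z(v)\ge z(V(H))/8$.
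\end{lemma}

\begin{proof}
Set $a_v=d(v)\max\{z(v),0\}$ and $x_v=1/(2d(v))$, so that $\mathbf u(x)\ge z(V(H))/2$. Direct every edge $e$ away from its endpoint $u$ of smaller degree, breaking ties by ID, and set $b_e=a_u$. A node $u$ has fewer than $d(u)$ out-neighbors $v$, each with $x_v\le1/(2d(u))$. Hence $\mathbf c(x)\le\mathbf u(x)/2$.

Obtain $y$ from Lemma~\ref{lem:rounding} with $\lambda=1/(2A+2)$. Let $J$ consist of the nodes $u$ with $y_u=1$ and $z(u)>0$ that have no out-neighbor $v$ with $y_v=1$. This set is independent, and $\sum_{u\in J}a_u\ge\mathbf u(y)-\mathbf c(y)\ge\mathbf u(x)/4\ge z(V(H))/8$.
\end{proof}

\subsection{Iterating Over the Layers}

We repeat this step on the layers of Barenboim and Elkin~\cite{BE08} and combine the results by the local-ratio method, in the form used in~\cite{BCGS17,KKSS20}. A similar geometric decay argument appears in~\cite{FGG23}.

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
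Let $A=\lfloor(2+\eps)\beta\rfloor$. Form layers $V_1,\dots,V_\ell$ by repeatedly removing all nodes of current degree at most $A$. Every subgraph has average degree below $2\beta$, so at most a $2/(2+\eps)$-fraction of the nodes survives each removal. We can thus take $\ell=O(\log(n)/\eps)$. Color all graphs $G[V_i]$ in parallel with $O(A^2)$ colors, which takes $O(\log^*n)$ rounds~\cite{Lin92}.

Start with residual weights $z=w$. For $i=1,\dots,\ell$, repeat the following step $\tau=\lceil8\ln(2/\eps)\rceil$ times. Apply Lemma~\ref{lem:step} to $G[V_i]$ and $z$. Each node $v$ of the resulting set $J$ is \emph{picked} at \emph{price} $p(v)=z(v)$. It subtracts $p(v)$ from its own residual weight and from that of each neighbor in $V_i\cup\dots\cup V_\ell$. Residual weights never increase, so no node is picked twice and all values have $O(\log n)$ bits.

At the end, go through the steps in reverse order, and add each picked node to $I$ unless one of its neighbors is already in $I$. The set $I$ is independent, and the algorithm takes $O(\ell\tau\log^2A)$ rounds, as claimed.

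Let $P$ be the sum of all prices. For $v\in I$, the weight $w(v)$ equals $p(v)$ plus the prices of the neighbors picked before $v$. Every picked node outside $I$ has a neighbor in $I$ that was picked later. Hence $w(I)\ge P$.

A step in layer $i$ lowers $z(V_i)$ by $\sum_{v\in J}d(v)p(v)\ge z(V_i)/8$. At the end we therefore have $z(V_i)\le(7/8)^\tau w(V_i)\le\eps\,w(V_i)/2$ for every $i$. On the other hand, picking $v$ lowers $z(V)$ by at most $(A+1)p(v)$. Since $A+1\le(1+\eps/2)(2\beta+1)$, we obtain
\[
w(I)\ge P\ge\frac{(1-\eps/2)\,w(V)}{A+1}\ge(1-\eps)\,\frac{w(V)}{2\beta+1}.\qedhere
\]
\end{proof}

\end{document}
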